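\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\def\E{\mathbf{E}}
\def\T{\mathbf{T}}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\B{\mathcal{B}}
\def\N{\mathcal{N}}
\def\OO{\mathrm{O}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}


\begin{document}

\title{Liouville Classification of Confocal Billiards in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Billiards bounded by confocal quadrics in $\E^n$, on $n$-dimensional
ellipsoids, and on Liouville manifolds of the same type are classified up to
Liouville equivalence, for every $n$. The complete invariant is a finite code
read from the table. There are $27$ classes in $\E^3$ and $131$ in $\E^4$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A billiard whose walls lie on confocal quadrics in $\E^n$ is integrable for a
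geometric reason: all segments of a trajectory touch the same $n-1$ quadrics of
the family. The same mechanism works for geodesics on an ellipsoid and for
billiards on Liouville manifolds. The parameters of the caustics divide the
isoenergy manifold into Liouville tori and singular leaves, and one would like
to know when two billiards give the same foliation.

\smallskip

For two degrees of freedom, this is decided by the Fomenko--Zieschang invariant
\cite{BF}. Dragovi\'c and Radnovi\'c \cite{DR} studied it for a series of plane
tables, and showed that all billiards within an ellipse on a Liouville surface
are Liouville equivalent. The classification of plane tables was completed by
Fokicheva \cite{Fo}, and that of tables on quadrics in $\E^3$ by Belozerov
\cite{Be1}. Later developments are surveyed in \cite{FV}.

\smallskip

Less is known in higher dimension. Bifurcations and singularities of geodesic
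flows on quadrics were studied in \cite{Au,Zu}. The work closest to ours is
that of Belozerov \cite{Be2}, see also \cite{Be3}. He divided the right-angled
confocal tables in $\E^3$ into $35$ combinatorial classes, and their foliations
into $24$ classes with respect to a weak equivalence. To our knowledge, the
classification up to Liouville equivalence itself has not been obtained for any
$n\ge3$.

\smallskip

The purpose of this paper is to obtain it for all $n$. To each table we assign
a code consisting of $n-1$ pairs of symbols. We prove that two billiards are
Liouville equivalent exactly when their codes agree up to reversal, whatever
the metrics and the confocal families are (Theorem \ref{th:main}). The theorem
of \cite{DR} corresponds to one code in dimension two. We use the presentation
of a Liouville manifold as a quotient of a torus \cite{Ki,IK}, and the
well-known method of assembling level sets from the intervals and the signs of
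separated variables, see for example \cite{Kh}. What has to be added is the
control of the resulting model at the focal quadrics, and a way to read the
code back from the foliation.

\smallskip

Tables and codes are introduced in Section \ref{sec:iso}. In Section
\ref{sec:model} we build a global model of the foliation, and in Section
\ref{sec:same} we use it to construct equivalences. Section \ref{sec:leaves}
describes the leaves and extracts invariants from them. The classification is
given in Section \ref{sec:class}, and the codes are counted in the Appendix.

\section{Isoenergy Manifolds of Confocal Billiards}\label{sec:iso}

\subsection{Liouville Manifolds}

Fix $n\ge2$ and $a_0<\dots<a_n$. On the unit sphere $M\subset\E^{n+1}$ consider
the confocal quadrics $\sum x_k^2/(a_k-\lambda)=0$. The great spheres $x_k=0$
are counted as members of the family. Let $L$ be the self-adjoint operator on
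$T_xM$ which represents the form $\sum a_k\,dx_k^2$. Its eigenvalues
$\lambda_i\in[a_{i-1},a_i]$, $1\le i\le n$, are the Jacobi coordinates of $x$,
and
\begin{equation}\label{eq:x}
x_k^2=\frac{\prod_i(a_k-\lambda_i)}{\prod_{j\ne k}(a_k-a_j)}.
\end{equation}
By a \emph{Liouville manifold} we mean, as in \cite[\S2]{IK}, the manifold $M$
with the metric
\begin{equation}\label{eq:g}
g=\langle w(L)\,\cdot\,,\cdot\rangle
=\frac14\sum_{i=1}^n w(\lambda_i)
\frac{\prod_{j\ne i}|\lambda_j-\lambda_i|}{\prod_k|a_k-\lambda_i|}\,d\lambda_i^2,
\end{equation}
where $w$ is any smooth positive function on $[a_0,a_n]$.

For $w=1$ this is the round sphere, and for $w=\lambda$, $a_0>0$, an ellipsoid.
For $w=\lambda-a_0$, the map $y_k=\sqrt{a_k-a_0}\,x_k$ is an isometry of the
hemisphere $x_0>0$ onto the interior of an ellipsoid in $\E^n$. It takes our
quadrics to the family $\sum_{k\ge1}y_k^2/(a_k-\lambda)=1$. We may take $a_0$
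as negative as we wish and change $w$ near $a_0$, so all compact domains in
$\E^n$ are included.

\smallskip

Put $\lambda_i=a_{i-1}\cos^2u_i+a_i\sin^2u_i$, where $u_i\in\R/2\pi\mathbf Z$.
We call the zeros of $\cos u_i$ \emph{upper folds}, and those of $\sin u_i$
\emph{lower folds}. Formula (\ref{eq:x}) defines a map $\rho:\T^n\to M$ for
which $x_0,\dots,x_n$ are positive multiples of
$$
\sin u_1,\quad \cos u_1\sin u_2,\quad\dots,\quad\cos u_{n-1}\sin u_n,\quad\cos u_n.
$$
Thus $M=\T^n/G$, where $G$ is generated by the commuting involutions
$$
\tau_k:(u_k,u_{k+1})\mapsto(\pi-u_k,-u_{k+1}),\qquad 1\le k\le n-1.
$$
The map $\rho$ is branched only over the \emph{focal quadrics}
$F_k=\{\lambda_k=\lambda_{k+1}\}$.

\subsection{Tables and Their Codes}

A \emph{table} is a compact connected domain $\Omega\subset M$ which, near each
boundary point, is the intersection of closed sides of pairwise orthogonal
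quadrics of the family through that point. In other words, all its dihedral
angles are $\pi/2$. The case $\Omega=M$ is allowed.

By the folds \emph{of} an arc or a circle we mean the folds in its interior.

\begin{proposition}\label{prop:box}
Each component of $\rho^{-1}(\operatorname{int}\Omega)$ is the interior of a
product $\Pi=J_1\times\dots\times J_n$ of closed arcs and whole circles. Call
an index $k$ \emph{focal} if $J_k$ has an upper fold and $J_{k+1}$ has a lower
fold. Then the stabilizer $G_\Pi$ of $\Pi$ is generated by the $\tau_k$ with
$k$ focal, and $\Omega=\Pi/G_\Pi$.

At a fixed point of $\tau_k$ in $\Pi$, the coordinates $u_k,u_{k+1}$ are both
interior to $J_k,J_{k+1}$ if $k$ is focal, and are both ends otherwise.
\end{proposition}

\begin{proof}
Locally, a side of a quadric lifts to a half-space bounded by a hyperplane
$u_i=\mathrm{const}$. The only exception is a side of $x_k=0$ at a point of
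$F_k$, which lifts to two opposite quadrants in the variables $u_k,u_{k+1}$.
Different walls through a point involve different variables.

Let $U$ be a component of the preimage of $\operatorname{int}\Omega$ in $\R^n$.
Every point of the completion of $U$ in the path metric has a convex
neighbourhood. Hence shortest paths are straight and $U$ is convex. Being
bounded by coordinate hyperplanes, $U$ is a product of intervals. An interval
longer than $2\pi$ is the whole line, by periodicity. Length $2\pi$ is
impossible, since $\Omega$ would lie on both sides of a wall. This gives $\Pi$.

At a fixed point of $\tau_k$, the set $J_k\times J_{k+1}$ is locally a plane or
a quadrant, never a half-plane. This gives the last assertion.

If $k$ is focal, then $\tau_k$ fixes an interior point of $\Pi$, so it
preserves $\Pi$. Otherwise one of $\cos u_k$, $\sin u_{k+1}$ has a constant
sign on $\operatorname{int}\Pi$, and every element of $G$ involving $\tau_k$
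reverses that sign. Finally, each point of $\Omega$ has small neighbourhoods
$V$ with $V\cap\operatorname{int}\Omega$ connected. The group $G$ is transitive
on the components of the preimage of this set. Therefore two points of $\Pi$
with the same image differ by an element of $G_\Pi$.
\end{proof}

Call $k$ \emph{flat} if $\Omega$ meets $F_k$ but $k$ is not focal. In that case
$\Omega\cap F_k$ lies in the wall $x_k=0$.

\smallskip

If $J_i$ is an arc, let $m_i^-,m_i^+\in\{0,1,2\}$ be the numbers of its lower
and upper folds. If $J_i$ is a circle, put $m_i^-=m_i^+=\OO$. The \emph{code}
of the table is the sequence
$$
(m_1^+,m_2^-)\,(m_2^+,m_3^-)\ \dots\ (m_{n-1}^+,m_n^-).
$$
Note that $m_1^-$ and $m_n^+$ are omitted. Replacing $a_k$ by $-a_{n-k}$
describes the same billiard, but the sequence of symbols is then read
backwards. We call this \emph{reversal}.

For example, in the plane, the ellipse has the code $(1,\OO)$ and the ring
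between two ellipses has $(0,\OO)$. A part of the ellipse cut off by one branch
of a hyperbola has $(1,1)$, and the part between the two branches has $(1,0)$.

\subsection{The Liouville Foliation}

The isoenergy manifold $\B$ is the space of unit tangent vectors over $\Omega$,
in which vectors at a boundary point are identified by the reflections in the
walls through that point. Let $v_i$ be the components of a unit vector in a
$g$-orthonormal eigenbasis of $L$. The caustic parameters
$\alpha_1\le\dots\le\alpha_{n-1}$ are defined by
$$
\sum_iv_i^2\prod_{j\ne i}(\lambda_j-t)=\prod_k(\alpha_k-t).
$$
They are continuous on $\B$ and constant along geodesics \cite[\S3]{IK}. They
satisfy $\lambda_k\le\alpha_k\le\lambda_{k+1}$. For a simple eigenvalue
$\lambda_i$,
\begin{equation}\label{eq:v}
v_i^2=\frac{\prod_k(\alpha_k-\lambda_i)}{\prod_{j\ne i}(\lambda_j-\lambda_i)}.
\end{equation}
We put $\alpha_0=-\infty$, $\alpha_n=+\infty$.

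The \emph{leaves} are the connected components of the level sets of
$\alpha=(\alpha_1,\dots,\alpha_{n-1})$. Two billiards are \emph{Liouville
equivalent} if a homeomorphism of their isoenergy manifolds takes leaves onto
leaves. As in \cite{DR}, no condition on orientations is imposed.

\section{A Model of the Liouville Foliation}\label{sec:model}

Let
$$
Y=\{(u,\alpha)\mid u\in\Pi,\ \lambda_k\le\alpha_k\le\lambda_{k+1}
\text{ for all }k\}.
$$
Let $Z_i\subset Y$ be the set where $u_i$ is an end of $J_i$ or
$\lambda_i\in\{\alpha_{i-1},\alpha_i\}$. For given $\alpha$, a component of
$\{u_i\in J_i\mid\alpha_{i-1}\le\lambda_i\le\alpha_i\}$ is called an $i$-th
\emph{band}. The components of the level sets of $\alpha$ in $Y$ are products
of bands.

Attach signs $\sigma_1,\dots,\sigma_n$ to the points of $Y$, forget $\sigma_i$
on $Z_i$, and take the quotient by $G_\Pi$, where $\tau_k$ also reverses
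$\sigma_k$ and $\sigma_{k+1}$. Denote the resulting compact space by $\N$.
Setting $\sigma_i=\operatorname{sign}\dot u_i$, we get a continuous map
$\varpi:\B\to\N$. By (\ref{eq:v}), it is bijective away from the focal
quadrics, and hence surjective. Over the focal quadrics it loses information,
which we now restore.

\smallskip

Fix $\delta>0$ smaller than every $(a_i-a_{i-1})/2$, and smaller than the
distance from $\{a_0,\dots,a_n\}$ to the value of $\lambda_i$ at any end of
$J_i$ which is not a fold. For $k$ focal or flat, put
$$
\delta_k=\min(\delta,\ a_k-\alpha_{k-1},\ \alpha_{k+1}-a_k),\qquad
U_k=\{\lambda_{k+1}-\lambda_k<\delta_k\}\subset\N.
$$
On $U_k$ define $s=s_1+is_2$ and $p=p_1+ip_2$ by
$$
s_1^2=a_k-\lambda_k,\quad s_2^2=\lambda_{k+1}-a_k,\quad
p_1^2=\alpha_k-\lambda_k,\quad p_2^2=\lambda_{k+1}-\alpha_k.
$$
Here $s_1,s_2$ have the signs of $\cos u_k,\sin u_{k+1}$, and $p_1,p_2$ have
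the signs of $\dot s_1,\dot s_2$ prescribed by $\sigma_k,\sigma_{k+1}$. The
pair $(s,p)$ is a point of the cone
$$
\mathcal C=\{(s,p)\in\C^2\mid|s|=|p|\}/\pm1.
$$
For flat $k$, this pair and the pair $(z,\xi)$ below are also taken modulo
complex conjugation.

On $U_k$ we have $\alpha_{k-1}<\lambda_k$ and $\lambda_{k+1}<\alpha_{k+1}$.
So, near a given pair of folds, $(s,p)$ replaces the variables
$u_k,u_{k+1},\alpha_k,\sigma_k,\sigma_{k+1}$, and is tied to the remaining ones
only by $|s|^2<\delta_k$. The sets $U_k$ and $U_{k+1}$ have disjoint closures.
For $|j-k|\ge2$, the two cones involve different variables.

For $s\ne0$ put $z=s^2$ and $\xi=sp/|s|^2$. The inverse map
$q:\C\times\mathbf S^1\to\mathcal C$, given by $s=\sqrt z$, $p=\xi\bar s$,
collapses the circle $z=0$ to the vertex and is bijective elsewhere. To
\emph{blow up} the index $k$ means to replace the factor $\mathcal C$ in $U_k$
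by $\C\times\mathbf S^1$. If we write $\xi=e^{i\psi}$ and $z=\xi(t+i\mu)$, then
\begin{equation}\label{eq:eps}
\alpha_k-a_k=p_1^2-s_1^2=\tfrac12\operatorname{Re}(p^2-s^2)=\mu\sin\psi .
\end{equation}

\begin{proposition}\label{prop:blow}
The map $\varpi$ lifts to a homeomorphism of $\B$ onto the space obtained from
$\N$ by blowing up all focal and flat indices.
\end{proposition}

\begin{proof}
The function $z$ is smooth on $M$ near $F_k$. Indeed,
$\operatorname{Re}z=2a_k-\lambda_k-\lambda_{k+1}$, and by (\ref{eq:x})
$\operatorname{Im}z$ is $x_k$ times a smooth positive function. The terms of
(\ref{eq:g}) with indices $k,k+1$ have the form
$|s|^2(c_1^2\,ds_1^2+c_2^2\,ds_2^2)$, where $c_1,c_2$ are continuous, positive,
and equal on $F_k$. Put
$$
R(t)=\frac{\prod_{j\ne k}(\alpha_j-t)}{\prod_{j\ne k,k+1}(\lambda_j-t)}.
$$
Away from the focal quadrics, (\ref{eq:v}) gives
$$
\dot z=2s\dot s=\frac{2s}{|s|^2}
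\left(\frac{\sqrt{R(\lambda_k)}}{c_1}\,p_1
+i\,\frac{\sqrt{R(\lambda_{k+1})}}{c_2}\,p_2\right).
$$
As we approach a vector over $F_k$, the coefficients of $p_1$ and $ip_2$ tend
to the common limit $\sqrt{R(a_k)}/c_1$. This limit is positive exactly when
$\alpha_{k-1}<a_k<\alpha_{k+1}$, that is, when $\delta_k>0$. In that case $\xi$
extends continuously, with the value $\dot z/|\dot z|$.

Over $F_k$, the number $\dot z$ represents the component of the velocity in the
double eigenspace of $L$. We have found that the length of this component is
determined by $(u,\alpha)$, and vanishes exactly when $\delta_k=0$. Its
direction is arbitrary, since it does not affect $\alpha$. The components along
simple eigenvectors are determined by (\ref{eq:v}) and the signs. For flat $k$,
the reflection in $x_k=0$ acts by conjugation. Thus the lift of $\varpi$ is a
continuous bijection from a compact space to a Hausdorff space.
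\end{proof}

Let $\N^*$ be obtained from $\N$ by blowing up the focal indices only.

\begin{proposition}\label{prop:flat}
There is a homeomorphism $\B\to\N^*$ preserving $\alpha$.
\end{proposition}

\begin{proof}
We undo the blow-ups of the flat indices one at a time. Conjugation acts by
$(\psi,\mu,t)\mapsto(-\psi,-\mu,t)$. Hence
$$
\zeta=\cos(\psi-i\operatorname{arsinh}\mu)
$$
and $t$ identify the quotient of $\C\times\mathbf S^1$ with $\C\times\R$. By
(\ref{eq:eps}), $\alpha_k-a_k=\operatorname{Im}\zeta$. The proper map $q$
collapses exactly the segment $\zeta\in[-1,1]$, $t=0$.

Choose a continuous surjection $q'$ of $\C\times\R$ onto itself which changes
only $\operatorname{Re}\zeta$, collapses exactly the same segment, and is the
identity for $|z|\ge1/2$. Since $q$ and $q'$ are quotient maps with the same
fibres, $H=q\circ(q')^{-1}$ is a homeomorphism onto the cone. It preserves
$\alpha_k$ and equals $q$ for $|z|\ge1/2$.

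Conjugate $H$ by the dilations $z\mapsto\delta_kz$ and
$(s,p)\mapsto\sqrt{\delta_k}\,(s,p)$, and use the result over $U_k$ instead of
$q$. Leave all other variables, and all points outside $U_k$, unchanged. This
gives a bijection preserving $\alpha$. It is continuous at a boundary point of
$U_k$ with $\delta_k>0$, since it agrees with $q$ nearby. At a boundary point
with $\delta_k=0$ we have $\lambda_k=\alpha_k=\lambda_{k+1}$. There
$\sigma_k,\sigma_{k+1}$ are forgotten, and the displacement of $u_k,u_{k+1}$
tends to zero. So the bijection is continuous everywhere, and by compactness it
is a homeomorphism.
\end{proof}

\section{Billiards with the Same Code}\label{sec:same}

\begin{proposition}\label{prop:same}
Billiards in two tables with the same code, on any two Liouville manifolds, are
Liouville equivalent.
\end{proposition}

\begin{proof}
The space $\N^*$ does not depend on $w$. Consider two products $\Pi,\Pi'$ with
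the same focal indices. Call a homeomorphism $Y\to Y'$ \emph{admissible} if:
\begin{itemize}
\item it commutes with $G_\Pi$ and takes each $Z_i$ onto $Z_i'$;
\item it takes components of level sets of $\alpha$ onto such components;
\item for each focal $k$, it respects the set
$\{\lambda_k=\lambda_{k+1},\ \delta_k>0\}$, and near that set it preserves
$s_1$, $s_2$ and $\alpha_k-a_k$, as well as the quadrants of $u_k,u_{k+1}$.
\end{itemize}
Keeping the signs $\sigma_i$ and the directions $\xi$, such a map lifts to a
homeomorphism of the spaces $\N^*$ which takes leaves onto leaves. By
Proposition \ref{prop:flat}, it suffices to join the two tables by admissible
maps.

The first two steps are supported near an end of an arc. If an element of
$G_\Pi$ interchanges the two ends, we perform the step at both ends
symmetrically.

\smallskip

\emph{Step 1: moving an end.} Let $e$ be an end of $J_i$, possibly a fold. Let
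$I=[e,f]$ be a subarc with $f$ interior to $J_i$ and no fold in $(e,f]$. We
move the end to any $e'\in(e,f)$. By reversal, we may suppose that $\lambda_i$
takes values $l<l'<d$ at $e,e',f$. Note that $d<a_i$.

Points with $u_i\notin I$ stay fixed. For $u_i\in I$, put
$\beta=\max(\alpha_{i-1},a_{i-1})$ and $\gamma=\alpha_i$. The polygon
$$
\Delta_l=\{(\beta,\gamma)\mid a_{i-1}\le\beta\le\gamma,\ l\le\gamma\le d\}
$$
is bounded by the three arcs $\beta=a_{i-1}$, $\gamma=d$ and
$\gamma=\max(\beta,l)$. Choose a homeomorphism
$(\beta,\gamma)\mapsto(\beta',\gamma')$ of $\Delta_l$ onto $\Delta_{l'}$ which
respects these arcs and is the identity on $\gamma=d$. Extend it by the
identity to $\gamma\ge d$.

Replace $\alpha_i$ by $\gamma'$. If $\alpha_{i-1}>a_{i-1}$, replace
$\alpha_{i-1}$ by $\beta'$. Transform $\lambda_i$ by the increasing affine map
$$
[\max(\beta,l),\min(\gamma,d)]\to[\max(\beta',l'),\min(\gamma',d)].
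$$
The two segments degenerate simultaneously, and points with $u_i=f$ are fixed.
So we obtain a homeomorphism $Y\to Y'$, and it respects $Z_i$.

The parameters $\alpha$ change only on bands contained in $I$, and in the same
way along each such band. Moreover, $\alpha_{i-1}$ changes only above
$a_{i-1}$, and $\alpha_i$ only below $d$. Hence the other bands, the other sets
$Z_j$, and the conditions $\delta_k>0$ for $k\ne i-1,i$ are unaffected. If
$i-1$ is focal, then $l>a_{i-1}$ by Proposition \ref{prop:box}. So for focal
$k\in\{i-1,i\}$ nothing moves near $F_k$. The map is admissible.

From now on we may suppose that no end is a fold.

\smallskip

\emph{Step 2: removing the folds ignored by the code.} Suppose that the first
fold met from an end $e$ of $J_n$ is an upper one. Choose $f$ slightly beyond
this fold, and $e'$ between the fold and $f$. By Step 1, we may suppose that
$\lambda_n(e)>d=\lambda_n(f)$. We move the end to $e'$.

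In each of the arcs $[e,f]$ and $[e',f]$, the condition
$\lambda_n\ge\alpha_{n-1}$ defines a segment. It is the whole arc for
$\alpha_{n-1}\le d$, and it shrinks to a point when $\alpha_{n-1}$ reaches
$a_n$, respectively $\lambda_n(e')$. For $u_n\in[e,f]$, keep $\alpha_{n-1}$ if
it does not exceed $d$, and otherwise apply the increasing affine map
$[d,a_n]\to[d,\lambda_n(e')]$. Map the corresponding segments onto each other,
affinely in $u_n$ and preserving direction. Since $d>a_{n-1}$, this map is
admissible for the same reasons as before. The lower folds of $J_1$ are treated
by reversal.

\smallskip

\emph{Step 3: changing the constants.} Upper and lower folds alternate. So,
after Step 2, the code determines the sequence of folds on each $J_i$, up to
direction. The reflections $u_i\mapsto-u_i$ and $u_i\mapsto\pi-u_i$ come from
isometries of $M$. Using them, we may suppose that $J_i$ and $J_i'$ contain the
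same folds and meet the same quadrants.

In both tables, the segments $\lambda_k(J_k)$ and $\lambda_{k+1}(J_{k+1})$
touch exactly when $k$ is focal. Therefore there is an increasing homeomorphism
$h$ of $\R$ which takes each $\lambda_i(J_i)$ onto $\lambda_i'(J_i')$ and is a
translation near $a_k$ for each focal $k$. For each pair of corresponding ends,
move one of them by Step 1 until $h$ matches their values. Then the map
$\lambda_i\mapsto h(\lambda_i)$, $\alpha_k\mapsto h(\alpha_k)$, with the
quadrant of each $u_i$ preserved, is admissible.
\end{proof}

\section{Regular and Singular Leaves}\label{sec:leaves}

By Proposition \ref{prop:same}, we may suppose in this section that no end of
any $J_i$ is a fold. Then there are no flat indices, and $\B=\N^*$.

\smallskip

Attach the sign $\sigma_i$ to the points of an $i$-th band, forget it on $Z_i$,
and let $\Gamma_i$ be a component of the result. The leaves come from the
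products $\Gamma_1\times\dots\times\Gamma_n$. Call a band \emph{collapsed} if
it is a point. A blow-up inserts a circle at a point of
$\Gamma_k\times\Gamma_{k+1}$ only when neither band is collapsed. So the
dimension of a leaf is the number of its non-collapsed bands.

If the $i$-th band is collapsed, then $\alpha_i<a_i$ or $\alpha_{i-1}>a_{i-1}$.
Induction gives the following statement and its reverse:
\begin{equation}\label{eq:star}
\begin{gathered}
\text{if $\alpha_j\le a_j$ and the bands $j+1,\dots,k$ are collapsed,}\\
\text{then $\alpha_i<a_i$ for $j<i\le k$.}
\end{gathered}
\end{equation}
In particular, cut the sequence $1,\dots,n$ after every $k$ with
$\alpha_k=a_k$. Then each part contains the index of a non-collapsed band.

\subsection{Regular Leaves and Chambers}

Let $\Sigma$ be the union of the leaves on which, for some $k$, we have
$\alpha_k=a_k$ and either the $k$-th band contains an upper fold or the
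$(k+1)$-st band contains a lower fold. The components of $\B\setminus\Sigma$
are called \emph{chambers}.

The folds divide $J_i$ into closed segments. The \emph{piece} $P_i$ of a band
is the union of the segments which the band meets. Outside $\Sigma$, the
following rules hold:
\begin{equation}\label{eq:rules}
\begin{array}{l|cc}
 &\text{upper fold}&\text{lower fold}\\ \hline
\text{inside }P_i&\alpha_i>a_i&\alpha_{i-1}<a_{i-1}\\
\text{at an end of }P_i&\alpha_i<a_i&\alpha_{i-1}>a_{i-1}
\end{array}
\end{equation}
If $P_i$ is a whole circle, we regard it as directed by $\sigma_i$.

\begin{proposition}\label{prop:chambers}
The set $\Sigma$ is the closure of the union of the leaves which are not
topological manifolds. Two points outside $\Sigma$ lie in the same chamber if
and only if their collections $(P_1,\dots,P_n)$ agree modulo $G_\Pi$. The group
$G_\Pi$ acts freely on these collections. The $n$-dimensional leaves of a
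chamber $c$ form a set $c^\circ\cong\T^n\times\R^{n-1}$, and the classes
$e_i=[\Gamma_i]$ are a basis of $H_1(c^\circ)$.
\end{proposition}

\begin{proof}
The inequalities (\ref{eq:rules}) are strict, so the pieces are locally
constant outside $\Sigma$. Fix them. The possible $\alpha$ are described by
(\ref{eq:rules}) together with
$$
\alpha_{i-1}\le\alpha_i,\qquad \alpha_{i-1}\le\max_{P_i}\lambda_i,\qquad
\alpha_i\ge\min_{P_i}\lambda_i .
$$
This is a convex set, and no band is collapsed exactly over its interior.

For such $\alpha$, the piece $P_i$ contains exactly one band. Indeed, if $P_i$
has folds of both kinds, the band is the whole piece. Otherwise $P_i$ has at
most one fold, and (\ref{eq:rules}) shows that
$\{\alpha_{i-1}\le\lambda_i\le\alpha_i\}$ is connected in it. The set $Z_i$
meets the band only at its ends, so $\Gamma_i$ is a circle or a point.

By (\ref{eq:rules}), $P_k$ cannot have an upper fold while $P_{k+1}$ has a
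lower one. Hence no element involving $\tau_k$ preserves the collection. This
proves the assertions about chambers, and shows that all leaves outside
$\Sigma$ are tori.

The set $\Sigma$ is closed. Take a point of it, keep $u$, and move $\alpha$
slightly along the segment towards $(a_1,\dots,a_{n-1})$. The bands only grow,
so the point stays in $\Sigma$, and now no band is collapsed. The fold from the
definition of $\Sigma$ is then a crossing point of $\Gamma_k$ or
$\Gamma_{k+1}$. Choosing the other $u_i$ away from folds, we see that the leaf
is not a manifold.
\end{proof}

Thus a Liouville equivalence takes chambers to chambers. The \emph{weight} of a
chamber is the number of one-dimensional leaves in it.

Call $k$ \emph{active} if $(m_k^+,m_{k+1}^-)\ne(0,0)$. Let $k_1<\dots<k_d$ be
the active indices, and put $k_0=0$, $k_{d+1}=n$. Cutting $J_i$ at all its
upper folds gives its \emph{left pieces}, and cutting it at all its lower folds
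gives its \emph{right pieces}. A one-dimensional leaf has \emph{type} $j$ if
its $j$-th band is not collapsed.

\begin{proposition}\label{prop:weight}
A chamber contains a leaf of type $j$ if and only if $P_j=J_j$, the $P_i$ with
$i<j$ are left pieces, and those with $i>j$ are right pieces. Such a leaf is
unique. For a chamber of positive weight, the types which occur are
$k_r<j\le k_{r+1}$, for some $r\in\{0,\dots,d\}$.
\end{proposition}

\begin{proof}
By (\ref{eq:star}), a leaf of type $j$ has $\alpha_i<a_i$ for $i<j$, and
$\alpha_i>a_i$ for $i\ge j$. So its pieces are as stated. Conversely,
$\lambda_i$ has a single local minimum on a left piece and a single local
maximum on a right piece. Hence the leaf exists and is determined by
\begin{equation}\label{eq:vertex}
\alpha_i=\min_{P_i}\lambda_i\ \ (i<j),\qquad
\alpha_{i-1}=\max_{P_i}\lambda_i\ \ (i>j).
\end{equation}
If $k$ is not active, the conditions for the types $k$ and $k+1$ coincide. If
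$m_k^+\ne0$ and a type $j>k$ occurs, then $P_k$ ends at an upper fold. So
$\alpha_k<a_k$ on the whole chamber, which excludes the types $j\le k$. The
case $m_{k+1}^-\ne0$ follows by reversal.
\end{proof}

We call $r$ the \emph{height} of the chamber. Its weight is $k_{r+1}-k_r$.

\subsection{Singular Leaves}

A \emph{saddle} is a two-dimensional leaf which is not a manifold. By the
observation after (\ref{eq:star}), a saddle has $\alpha_k=a_k$ for exactly one
$k$, and exactly one of its first $k$ bands is not collapsed.

Two different chambers $c,c'$ of positive weight are \emph{linked} if
$\bar c\cap\bar c'$ has dimension $2n-2$ and meets a saddle.

\begin{proposition}\label{prop:link}
Linked chambers have heights $r-1$ and $r$ for some $r$, and their common
boundary lies in $\{\alpha_k=a_k\}$, where $k=k_r$.

Each chamber of height $r-1$ is linked to exactly $\nu$ chambers of height $r$,
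and one saddle meets its common boundaries with all of them. The same holds
with the heights interchanged and $\nu'$ in place of $\nu$. These numbers
depend on the pair $(m_k^+,m_{k+1}^-)$ as follows:
$$
\begin{array}{c|cccccccccc}
m_k^+     &1&2&\OO&0&0&0  &1&1  &\OO&\OO\\
m_{k+1}^- &0&0&0  &1&2&\OO&1&\OO&1  &\OO\\ \hline
\nu       &2&3&2  &1&1&2  &1&2  &1  &2\\
\nu'      &1&1&2  &2&3&2  &1&1  &2  &2
\end{array}
$$
\end{proposition}

\begin{proof}
Let $c,c'$ be linked. Consider the points of $\Sigma$ where $\alpha_j=a_j$ for
two indices, or some $u_i$ is a fold, or which lie over some $Z_i$. They form a
set of dimension at most $2n-3$. Take $y\in\bar c\cap\bar c'$ outside this set.

Near $y$, the set $\Sigma$ is a hypersurface $\alpha_k=a_k$ with $k$ active.
The pieces $P_i$, $i\ne k,k+1$, are the same on its two sides. Let $c$ be on
the side $\alpha_k>a_k$. By (\ref{eq:rules}), this inequality holds on all of
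$c$, and the opposite one on all of $c'$. So the types in $c$ are at most $k$,
and those in $c'$ exceed $k$. It follows that the common pieces are left for
$i<k$ and right for $i>k+1$.

We claim that $P_k(c)=J_k$. If not, then $k>1$ and $P_k(c)$ is a right piece
ending at a lower fold. Thus $\alpha_{k-1}>a_{k-1}$ on $c$, hence at $y$, and
hence somewhere in $c'$. By (\ref{eq:rules}), the left piece $P_k(c')$ has no
lower fold, although $J_k$ has one. So it runs from an end of $J_k$ to an upper
fold. An arc with a lower fold and such a piece is not symmetric about an upper
fold. Therefore $k$ is not focal, and $m_{k+1}^-=0$.

Now consider a saddle meeting $\bar c\cap\bar c'$. Only its factor $\Gamma_k$
can have a crossing, so its $k$-th band is not collapsed. Then its first $k-1$
bands are collapsed, and (\ref{eq:star}) gives $\alpha_{k-1}<a_{k-1}$. This is
impossible on $\bar c$, and the claim follows.

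By reversal, $P_{k+1}(c')=J_{k+1}$. By Proposition \ref{prop:weight}, $c$
contains the type $k$ and $c'$ the type $k+1$. This proves the first assertion.

Conversely, fix an active $k$, left pieces for $i<k$, and right pieces for
$i>k+1$. A chamber containing the type $k$ is specified by a right piece of
$J_{k+1}$ and, if $J_k$ is a circle, a direction on it. A chamber containing
the type $k+1$ is specified by a left piece of $J_k$ and, if $J_{k+1}$ is a
circle, a direction on it.

Any two such choices are compatible on $\alpha_k=a_k$, so the two chambers have
a common boundary of dimension $2n-2$. All these boundaries meet one saddle. On
it, $\alpha_k=a_k$, the bands $k,k+1$ are $J_k,J_{k+1}$, and the other bands
are collapsed as in (\ref{eq:vertex}).

It remains to count. An arc cut at $m$ folds has $m+1$ pieces, and a circle has
two. The only non-trivial element of $G_\Pi$ which can preserve the fixed
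pieces is $\tau_k$. So the numbers of choices are halved exactly when $k$ is
focal. In that case $J_k$ and $J_{k+1}$ are symmetric, so both symbols belong
to $\{1,\OO\}$. This gives the table.
\end{proof}

Some columns of the table have equal $(\nu,\nu')$, so one more invariant is
needed. Let $c,c'$ be linked chambers of heights $r-1,r$, and let $k=k_r$.

Near a leaf of $c$ on which only the $i$-th band is collapsed, the foliation
has as a factor a disc foliated by the concentric circles $\Gamma_i$. This
singles out $\pm e_i$ topologically, and we then call $e_i$ \emph{vanishing}.
Perturbing (\ref{eq:vertex}), we see that $e_i$ is vanishing whenever $c$
contains a type $j\ne i$. If $c$ has weight one, then $k=1$ or $k-1$ is active,
and by (\ref{eq:rules}) the $k$-th band is $J_k$ throughout $c$. Thus all $e_i$
are vanishing, except for $e_k$ when the weight is one. The same holds in $c'$,
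with $e_{k+1}$ in place of $e_k$.

Call a leaf $\Lambda$ meeting $\bar c\cap\bar c'$ \emph{generic} if it is
$n$-dimensional and $\alpha_j\ne a_j$ for $j\ne k$. Let $K$ be the set of
points at which $\Lambda$ is not a manifold. Call $e_i\in H_1(c^\circ)$
\emph{critical} if every neighbourhood of $K$ in $\B$ contains a loop which
lies on a leaf of $c^\circ$ and represents a non-zero multiple of $e_i$. Let
$\kappa$ be the number of vanishing classes $e_i$ of $c$ which are not
critical. Put $\chi=0$ if $c$ has weight one, and $\chi=1$ otherwise. Define
$\kappa',\chi'$ in the same way for $c'$.

\begin{proposition}\label{prop:kappa}
For every generic leaf,
$$
(\kappa,\kappa')=
\begin{cases}
(\chi,\ 1),&\text{if } m_{k+1}^-=0,\\
(1,\ \chi'),&\text{if } m_k^+=0,\\
(1+\chi,\ 1+\chi'),&\text{if $k$ is focal.}
\end{cases}
$$
\end{proposition}

\begin{proof}
The set $K$ meets the closures of both chambers. For $i\ne k,k+1$, it is a
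union of circles $\Gamma_i$, so $e_i$ is critical.

If $m_{k+1}^-=0$, then $K$ consists of the points where $u_k$ is an upper fold.
So $e_{k+1}$ is critical too. A loop close to $K$ does not cover $\Gamma_k$, so
$e_k$ is not critical. This gives the first line, and reversal gives the
second.

Let $k$ be focal. We must show that neither $e_k$ nor $e_{k+1}$ is critical. By
reversal, it suffices to consider $c$, where $\varepsilon=\alpha_k-a_k>0$. The
set $K$ lies in $\{\cos u_k\sin u_{k+1}=0\}$. Over $U_k$, the leaf $\Lambda$ is
given by $\mu\sin\psi=0$, so there $\xi=\pm1$ on $K$.

Take a torus of $c$ close to $\Lambda$. Its factor $\Gamma_k$ passes twice
through an upper fold, and $\Gamma_{k+1}$ has one or two turning points close
to lower folds. These points cut $\Gamma_k\times\Gamma_{k+1}$ into rectangles.
Orient both circles by the direction of motion. Since
$$
p_1^2=s_1^2+\varepsilon,\qquad s_2^2=p_2^2+\varepsilon,
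$$
the functions $s_1p_1$ and $s_2p_2$ are increasing coordinates on the two
circles near a vertex, and they vanish at it. Thus the arc $s_1p_1=s_2p_2$
passes through the vertex as a rising diagonal. On this arc
$\operatorname{Re}(sp)=0$, so $\xi=\pm i$. Also $s_2^2=s_1^2+\varepsilon$ on it.

Follow these arcs up to a fixed small value of $|s|$. Their ends then stay away
from the sides of the rectangles as $\varepsilon\to0$. Join them by rising arcs
through the interiors of the rectangles. We obtain a closed curve which winds a
positive number of times around each circle. Its product with the remaining
$\Gamma_i$ is an $(n-1)$-cycle having non-zero intersection numbers with $e_k$
and $e_{k+1}$. This cycle avoids a neighbourhood of $K$ which does not depend
on the torus. Hence neither class is critical.
\end{proof}

\section{Billiards on Liouville Manifolds and in $\E^n$}\label{sec:class}

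We can now prove the main result.

\begin{theorem}\label{th:main}
Consider two tables on $n$-dimensional Liouville manifolds, $n\ge2$, with
arbitrary parameters $a_k$ and functions $w$. The two billiards are Liouville
equivalent if and only if their codes coincide up to reversal.
\end{theorem}

\begin{proof}
Sufficiency is Proposition \ref{prop:same}.

For necessity, define a \emph{chain} to be a sequence of chambers
$c_0,c_1,\dots$ of positive weight, with consecutive ones linked, such that no
saddle meets both $\bar c_{r-1}\cap\bar c_r$ and $\bar c_r\cap\bar c_{r+1}$.
This notion depends only on the foliation. By Proposition \ref{prop:link}, a
sequence of linked chambers is a chain exactly when its heights are strictly
monotone. So the longest chains have heights $0,1,\dots,d$, in this or the
opposite order.

A Liouville equivalence takes a longest chain to a longest chain. After
reversal of the second table, if necessary, it preserves the heights along this
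chain. It preserves the weights $k_{r+1}-k_r$, so the two tables have the same
active indices.

At each link of the chain, the numbers $\nu,\nu',\chi,\chi'$ are preserved. The
non-generic leaves meet the common boundary in a closed set of dimension at
most $2n-3$. Hence some generic leaf is mapped to a generic one, and
$\kappa,\kappa'$ are preserved as well.

By Proposition \ref{prop:kappa}, the index $k=k_r$ is then focal for both
tables or for neither. The numbers $(\nu,\nu')$ distinguish the four focal
pairs. They also distinguish the six other pairs, except for $(\OO,0)$ and
$(0,\OO)$. For $(\OO,0)$, either $k=1$ or $k-1$ is active, so $\kappa=\chi=0$.
For $(0,\OO)$ we have $\kappa=1$. Thus the codes agree at every active index.
At the other indices both have the pair $(0,0)$.
\end{proof}

A solid ellipsoid on a Liouville manifold is a table
$\{\lambda_1\ge b,\ x_0>0\}$, where $a_0<b<a_1$. For $n=2$, the first assertion
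of the next theorem is \cite[Theorem 2]{DR}.

\begin{theorem}
For each $n\ge2$, the billiards in all solid ellipsoids on all $n$-dimensional
Liouville manifolds belong to one Liouville class. No other table in $\E^n$
belongs to this class.
\end{theorem}

\begin{proof}
The code of a solid ellipsoid is $(1,\OO)(\OO,\OO)\dots(\OO,\OO)$. For a table
in $\E^n$, the factor $J_1$ avoids the lower folds, so the reversed code cannot
occur. If the code itself occurs, then $J_2,\dots,J_n$ are circles and $J_1$ is
symmetric about its only fold. Such a table is a solid ellipsoid.
\end{proof}

\begin{remark}
In particular, the part of a plane ellipse between the two branches of a
hyperbola is not Liouville equivalent to the whole ellipse, contrary to a
comment in the proof of \cite[Proposition 3]{DR}. The two Fomenko graphs have
the same atoms but different marks; see \cite{Fo}.
\end{remark}

\begin{theorem}\label{th:count}
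The numbers of Liouville classes of billiards in $\E^n$ and on an
$n$-dimensional Liouville manifold, for instance an ellipsoid, are given by
(\ref{eq:count}) below. The first values are:
$$
\begin{array}{l|rrrr}
n&2&3&4&5\\ \hline
\text{in }\E^n&6&27&131&670\\
\text{on a Liouville manifold}&7&33&155&791
\end{array}
$$
\end{theorem}

The proof is given in the Appendix. Before reversal is taken into account,
there are $35$ codes in $\E^3$, which is also the number of combinatorial
classes found in \cite{Be2}.

\section*{Appendix: Counting the Codes}

Since upper and lower folds alternate, for $1<i<n$ the word $m_i^-m_i^+$ is one
of
$$
00,\quad01,\quad10,\quad11,\quad12,\quad21,\quad22,\quad\OO\OO.
$$
The factor $J_i$ can be symmetric about one of its upper folds exactly for
$01$, $21$, $\OO\OO$. It can be symmetric about one of its lower folds exactly
for $10$, $12$, $\OO\OO$. For $m_1^+$ and $m_n^-$, the corresponding symmetry is
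possible exactly for the values $1$ and $\OO$.

Sort the symbols of a code into three classes: zero, non-zero and allowing the
symmetry, and the rest. By Proposition \ref{prop:box}, each pair
$(m_k^+,m_{k+1}^-)$ either contains a zero or has both symbols in the second
class.

Conversely, given such a sequence, choose the $J_i$ with no end at a fold, and
symmetric wherever a pair requires it. Each element of $G$ then either
preserves $\Pi$ or moves it to a disjoint set. So $\rho(\Pi)$ is a table with
the given code. It can be placed in $\E^n$ exactly when $m_1^+\in\{0,1\}$.

Let the matrix $A$ count the eight words by the classes of their two symbols,
and let $C$ list the allowed pairs:
$$
A=\begin{pmatrix}1&1&0\\1&1&1\\0&1&2\end{pmatrix},\qquad
C=\begin{pmatrix}1&1&1\\1&1&0\\1&0&0\end{pmatrix}.
$$
The choices of an outer symbol are counted by $\mathbf e=(1,2,1)$, or by
$\mathbf f=(1,1,0)$ if only $0$ and $1$ are allowed. The number of codes with
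outer symbols counted by $\mathbf x$ and $\mathbf y$ is
$$
N_n(\mathbf x,\mathbf y)=\mathbf x\,(CA)^{n-2}C\,\mathbf y^{T}.
$$
A code equal to its reverse is determined by its first half. For even $n$, its
middle pair consists of two equal symbols of the first or second class. For odd
$n$, its middle word is $00$, $\OO\OO$, $11$ or $22$. So the number of such
codes is
$$
S_{2m}(\mathbf x)=\mathbf x\,(CA)^{m-1}(1,1,0)^T,\qquad
S_{2m+1}(\mathbf x)=\mathbf x\,(CA)^{m-1}C\,(1,1,2)^T.
$$
By Theorem \ref{th:main}, the numbers of Liouville classes in $\E^n$ and on a
Liouville manifold are, respectively,
\begin{equation}\label{eq:count}
N_n(\mathbf f,\mathbf e)-\frac{N_n(\mathbf f,\mathbf f)-S_n(\mathbf f)}2,
\qquad
\frac{N_n(\mathbf e,\mathbf e)+S_n(\mathbf e)}2 .
\end{equation}
The values in Theorem \ref{th:count} follow from:
$$
\begin{array}{c|ccccc}
n&N_n(\mathbf f,\mathbf e)&N_n(\mathbf f,\mathbf f)&S_n(\mathbf f)
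 &N_n(\mathbf e,\mathbf e)&S_n(\mathbf e)\\ \hline
2&7&4&2&11&3\\
3&35&22&6&57&9\\
4&183&113&9&295&15\\
5&949&588&30&1533&49
\end{array}
$$

\end{document}
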